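\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tmf}{\mathrm{tmf}}
\newcommand{\MString}{\mathrm{MString}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title[Positive curvature and torsion in topological modular forms]{Positive curvature, canonical 3-forms\\ and torsion in topological modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

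\begin{abstract}
A string structure and a Riemannian metric on a closed manifold determine a canonical 3-form $H$. Seeking a torsion refinement of the H\"ohn--Stolz conjecture, Redden asked whether the conditions $\Ric>0$ and $H=0$ force the $\tmf$-valued Witten genus to vanish. We show that they do not. Every string structure on the 3-sphere has $H=0$ for an explicit metric of positive sectional curvature, so every class in $\pi_3\tmf=\Z/24$ occurs. Products give counterexamples in dimensions 6 and 9. The proof is an exact computation of the Chern--Simons invariant for a two-parameter family of Cheeger deformations. It also shows that every real number is the eta invariant of a positively curved 3-sphere. In the other direction, we prove that Redden's question has a positive answer for Einstein metrics in dimension three.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

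\section{Introduction}

Lichnerowicz~\cite{Lich} showed that the $\hat A$-genus of a closed spin manifold obstructs positive scalar curvature, and Hitchin~\cite{Hitchin} refined the obstruction to a class in real K-theory. The refinement sees torsion, and this is how one finds exotic spheres without positive scalar curvature. One chromatic level higher, H\"ohn and Stolz~\cite{Stolz} conjectured that the Witten genus of a string manifold obstructs positive Ricci curvature. The Witten genus also has a refinement that sees torsion, the string orientation
$$
\sigma\colon \MString\to \tmf
$$
of topological modular forms~\cite{AHR,Hopkins}. However, the literal analog of Hitchin's theorem is false: the round 3-sphere with its Lie group framing generates $\pi_3\tmf\cong\Z/24$.

In this example the metric has nothing to do with the string structure. Redden~\cite{Redden} introduced a way to tie them together. To a string structure $\cS$ and a metric $g$ on $M$ he associates a \emph{canonical 3-form} $H_{\cS,g}\in\Omega^3(M)$, which trivializes the differential refinement of $p_1/2$. He then posed the following.

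\begin{question}[Redden]\label{q:Redden}
Let $(M,\cS,g)$ be a closed Riemannian string manifold of dimension $n$ with $\Ric(g)>0$ and $H_{\cS,g}=0$. Is $\sigma[M,\cS]=0$ in $\pi_n\tmf$?
\end{question}

His evidence came from homogeneous metrics on $S^3$. There the answer is yes, and the hypotheses are sharp: there are metrics with $H=0$ for a Lie group framing, but they lie exactly on the boundary of the region $\Ric>0$. This paper answers Question~\ref{q:Redden} in the negative, already on $S^3$ and even for positive sectional curvature.

\subsection{Results I: Counterexamples}

Let $g_0$ be the round metric on the unit sphere $S^3\subset\C^2$, and let $\partial_1,\partial_2$ be the Killing fields that rotate the two complex coordinates with period $2\pi$. For $a,b\in\R$ put $X=a\partial_1+b\partial_2$ and
\begin{equation}\label{eq:metric}
g_{a,b}:=g_0-\frac{X^\flat\otimes X^\flat}{1+|X|^2},
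\end{equation}
where the dual 1-form $X^\flat$ and the norm are taken with respect to $g_0$. The string structures on $S^3$ form a torsor for $H^3(S^3;\Z)=\Z$. Let $\cS_0$ be the one that extends over the 4-ball, and let $\cS_k$ be its translate by $k\in\Z$. The class $\nu:=\sigma[S^3,\cS_1]$ generates $\pi_3\tmf$; see Lemma~\ref{lem:bordism}.

\begin{thm}\label{thm:sphere}
For every $k\in\Z$, the metric $g=g_{4k,1}$ has positive sectional curvature and satisfies
$$
H_{\cS_k,g}=0,\qquad \sigma[S^3,\cS_k]=k\nu .
$$
In particular, Question~\ref{q:Redden} has a negative answer, and every element of $\pi_3\tmf$ is represented by a manifold satisfying its hypotheses.
\end{thm}

The same metrics give examples on other manifolds.

\begin{thm}\label{thm:more}
\begin{enumerate}
\item Every string structure $\cS$ on a 3-dimensional lens space has $H_{\cS,g}=0$ for some metric $g$ of positive sectional curvature.
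\item In dimensions 6 and 9 there are closed 2-connected string manifolds with nonnegative sectional curvature, $\Ric>0$ and $H=0$ whose classes in $\pi_*\tmf$ are the nonzero elements $\nu^2$ and $\nu^3$.
\end{enumerate}
\end{thm}

\begin{rmk}
These classes are torsion, so the examples do not bear on the H\"ohn--Stolz conjecture for the classical Witten genus. We do not decide whether Question~\ref{q:Redden} fails in infinitely many dimensions.
\end{rmk}

\subsection{Results II: Eta invariants and Einstein metrics}

The main computation is a closed formula for the secondary invariants of~\eqref{eq:metric}. Let $\eta(g)$ denote the Atiyah--Patodi--Singer eta invariant of the signature operator.

\begin{thm}\label{thm:CS}
For all $a,b\in\R$ the metric $g_{a,b}$ has positive sectional curvature, and
\begin{equation}\label{eq:main}
\int_{S^3}H_{\cS_0,g_{a,b}}=\frac32\,\eta(g_{a,b})=\frac{ab\,(a^2+b^2)}{2(1+a^2)(1+b^2)}.
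\end{equation}
In particular $\eta(g_{a,1})=a/6$, so every real number is the eta invariant of a metric of positive sectional curvature on $S^3$.
\end{thm}

\begin{rmk}
Formula~\eqref{eq:main} shows why these examples are not seen among the Berger metrics, which correspond to $a=\pm b$. On those two lines the right side equals $\pm a^4/(1+a^2)^2$, which approaches $\pm1$ without reaching it.
\end{rmk}

A stronger curvature hypothesis restores the vanishing statement in dimension three.

\begin{thm}\label{thm:Einstein}
Let $(M,\cS,g)$ be a closed string 3-manifold with an Einstein metric of positive Ricci curvature. If $H_{\cS,g}=0$, then $(M,\cS)$ is a string boundary, and so $\sigma[M,\cS]=0$.
\end{thm}

\subsection{Interpretation in physics}

This subsection is heuristic and is not used in the proofs. One expects $\sigma[M,\cS]$ to be a deformation invariant of the supersymmetric sigma model with target $M$, and $H$ plays the role of the flux that cancels its anomaly. To leading order and in the absence of flux, the renormalization group acts on the metric by Ricci flow. A vanishing theorem is therefore most plausible under hypotheses that are stable under this flow.

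The condition $H=0$ is not stable. By Hamilton's theorem~\cite{Hamilton}, the normalized Ricci flow takes $g_{4,1}$ to a metric of constant curvature, where $H_{\cS_1}\ne0$ by Theorem~\ref{thm:Einstein}. Einstein metrics are fixed points of the normalized flow, so this difficulty does not arise for them. We leave open whether Theorem~\ref{thm:Einstein} has an analog for $\sigma$ in higher dimensions.

\subsection{Relation to earlier work}

The canonical 3-form, its basic properties and its computation for homogeneous metrics on $S^3$ are due to Redden~\cite{Redden}. The description of the string bordism class of a 3-manifold in Lemma~\ref{lem:bordism} is a form of the Adams $e$-invariant. It is the starting point for the secondary invariants of Bunke and Naumann~\cite{BN}.

The metrics~\eqref{eq:metric} and the proof of their positive curvature are instances of Cheeger's construction~\cite{Cheeger}. Secondary invariants of Berger spheres go back to Chern--Simons~\cite{ChernSimons} and Hitchin~\cite{Hitchin,HitchinEta}, so the case $a=\pm b$ of Theorem~\ref{thm:CS} is classical. When $(a,b)$ tends to infinity along a ray of rational slope, the sphere collapses along a Seifert fibration. Limits of eta invariants under such collapse were studied by Cheeger--Gromov~\cite{CG}, Rong~\cite{Rong} and Ouyang~\cite{Ouyang}. We compute the invariant at each finite value of the parameters and make no use of the limit theorems.

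\subsection{Conventions}

Manifolds are smooth and oriented, and $M$ is always closed and connected. The sphere $S^3$ is oriented as the boundary of the unit ball in $\C^2$. We write $\lambda=p_1/2\in H^4(B\Spin;\Z)$. For a metric connection $\nabla$ with curvature $R$, the corresponding Chern--Weil form is
$$
\lambda(\nabla)=-\frac{1}{16\pi^2}\tr(R\wedge R).
$$
For a Levi-Civita connection we write $\lambda(g)$. String structures are taken up to homotopy.

\subsection{Outline}

In~\S\ref{sec:canonical} we recall the canonical 3-form and reduce its computation in dimension three to an integral over a cylinder. In~\S\ref{sec:Cheeger} we evaluate this integral for the metrics $g_{a,b}$, proving Theorem~\ref{thm:CS}. The counterexamples follow in~\S\ref{sec:counter}. Einstein metrics are treated in~\S\ref{sec:Einstein}, which depends only on~\S\ref{sec:canonical}.

\section{String structures and the canonical 3-form}\label{sec:canonical}

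This section collects the background we need. In dimension three the canonical form is determined by a single real number, and we describe how this number depends on the metric and on the string structure.

\subsection{String classes}

Let $(M,g)$ be a Riemannian spin manifold of dimension at least 3 with spin frame bundle $\pi\colon P\to M$. Let $\CS(g)\in\Omega^3(P)$ be the Chern--Simons form of the Levi-Civita connection, normalized by $d\CS(g)=\pi^*\lambda(g)$.

\begin{defn}
A \emph{string class} is an element $\cS\in H^3(P;\Z)$ whose restriction to a fiber is the class that universally transgresses to $\lambda$.
\end{defn}

\begin{prop}[Redden {\cite[\S\S2, 3, 6]{Redden}}]\label{prop:Redden}
\begin{enumerate}
\item String structures on the spin manifold $M$ correspond bijectively to string classes. If they exist, then $H^3(M;\Z)$ acts on them freely and transitively by $\cS\mapsto\cS+\pi^*u$.
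\item The canonical form $H_{\cS,g}\in\Omega^3(M)$ is coclosed, and $\CS(g)-\pi^*H_{\cS,g}$ is a closed form representing the image of $\cS$ in $H^3(P;\R)$.
\item The value on a 3-cycle $z$ of the Cheeger--Simons character of the Levi-Civita connection associated with $\lambda$ is $\int_zH_{\cS,g}$ modulo $\Z$.
\item On the round 3-sphere, $H_{\cS_0,g_0}=0$.
\end{enumerate}
\end{prop}

\subsection{The canonical form of a 3-manifold}

Now let $\dim M=3$. The bundle $P$ has a section $\phi$ because $\Spin(3)$ is 2-connected. Pulling back Proposition~\ref{prop:Redden}(2) along $\phi$ gives
\begin{equation}\label{eq:period}
\int_MH_{\cS,g}=\int_M\phi^*\CS(g)-\langle \phi^*\cS,[M]\rangle.
\end{equation}

\begin{lem}\label{lem:period}
The form $H_{\cS,g}$ vanishes if and only if its integral does. If $u\in H^3(M;\Z)$ has $\langle u,[M]\rangle=k$, then
$$
\int_MH_{\cS+\pi^*u,\,g}=\int_MH_{\cS,g}-k.
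$$
\end{lem}

\begin{proof}
A coclosed form of top degree is a constant multiple of the volume form. The formula follows from~\eqref{eq:period}.
\end{proof}

Let $(\gamma_t)_{t\in[0,1]}$ be a smooth path of metrics on $M$. It defines a metric on the pullback of $TM$ to $[0,1]\times M$, and
\begin{equation}\label{eq:cylinder}
\widetilde\nabla:=\nabla^{\gamma_t}+dt\otimes\Big(\partial_t+\tfrac12\gamma_t^{-1}\dot\gamma_t\Big)
\end{equation}
is a metric connection on this bundle. Its restriction to each slice is the Levi-Civita connection.

\begin{lem}\label{lem:variation}
For any string structure $\cS$ on $M$,
$$
\int_MH_{\cS,\gamma_1}-\int_MH_{\cS,\gamma_0}=\int_{[0,1]\times M}\lambda(\widetilde\nabla)=\frac32\big(\eta(\gamma_1)-\eta(\gamma_0)\big).
$$
\end{lem}

\begin{proof}
Choose a section $\phi$ of the spin frame bundle over $[0,1]\times M$. The last term of~\eqref{eq:period} is the same at both ends, so the first equality is Stokes' theorem applied to $\phi^*\CS(\widetilde\nabla)$.

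This also shows that the middle integral depends only on the restrictions of the connection to the two ends. After adding a trivial line, we may therefore compute it using the Levi-Civita connection of a metric on the cylinder that is a product near the ends. The signature theorem of~\cite{APS} states that $\mathrm{sign}(W)=\frac13\int_Wp_1-\eta(\partial W)$ for such a metric. The cylinder has signature zero, which gives the second equality.
\end{proof}

\subsection{The string bordism class}

Every spin 3-manifold $M$ bounds a compact spin manifold $W$. Extend $g$ to a metric $g_W$ that is a product near the boundary, and put
\begin{equation}\label{eq:d}
d(M,\cS):=\int_W\lambda(g_W)-\int_MH_{\cS,g}.
\end{equation}
The following is standard; compare~\cite{BN}.

\begin{lem}\label{lem:bordism}
The number $d(M,\cS)$ is an integer, and its reduction modulo $24$ defines an isomorphism $\pi_3\MString\to\Z/24$ that sends $[S^3,\cS_k]$ to $k$. Consequently $\nu=\sigma[S^3,\cS_1]$ generates $\pi_3\tmf\cong\Z/24$, and $\sigma[S^3,\cS_k]=k\nu$.
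\end{lem}

\begin{proof}
Since $B\mathrm{String}$ is 7-connected, $\cS$ is induced by a stable framing $\phi$, and $\phi^*\cS=0$. By~\eqref{eq:period} for the stabilized bundle, $d(M,\cS)$ is the characteristic number $\langle\lambda(W,\phi),[W,M]\rangle$ of $W$ relative to this framing. So it is an integer. A closed spin 4-manifold has $\lambda=\frac32\,\mathrm{sign}$, which is divisible by 24 by Rokhlin's theorem. Hence $d$ is well defined modulo 24. It is additive and vanishes on string boundaries.

By Lemma~\ref{lem:period} we have $d(S^3,\cS_k)\equiv d(S^3,\cS_0)+k\equiv k$. So $d$ is onto, and it is an isomorphism because $\pi_3\MString\cong\pi_3^s$ has order 24. Finally, $\sigma$ is a map of ring spectra~\cite{AHR}, and the unit map $\pi_3^s\to\pi_3\tmf$ is an isomorphism~\cite{Hopkins,Bauer}. Thus $\sigma$ is an isomorphism on $\pi_3$.
\end{proof}

\subsection{Splitting off a line}

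We use the next observation twice: for the tori in $S^3$, and for $S^3$ in $\R^4$.

\begin{lem}\label{lem:split}
Let $\nabla$ be a metric connection on an orthogonal sum $E\oplus\R n$, where $n$ is a unit section. Let $D$ be the induced connection on $E$, and put $\alpha=\nabla n\in\Omega^1(E)$. The Chern--Simons transgression form for $\lambda$ from $D\oplus d$ to $\nabla$ is
$$
\tau=\frac1{8\pi^2}\langle\alpha\wedge D\alpha\rangle.
$$
In particular, $\lambda(\nabla)=\lambda(D)+d\tau$.
\end{lem}

\begin{proof}
Write $\nabla=(D\oplus d)+\omega$, and let $F$ be the curvature of $D\oplus d$. The transgression form is
$$
-\frac1{16\pi^2}\tr\Big(2\,\omega\wedge F+\omega\wedge D\omega+\tfrac23\,\omega\wedge\omega\wedge\omega\Big).
$$
The form $F$ is block diagonal. The form $\omega$ is block off-diagonal, with $\omega(n)=\alpha$ and $\omega(e)=-\langle\alpha,e\rangle n$ for $e\in E$. So the first and third terms have trace zero, and the second has trace $-2\langle\alpha\wedge D\alpha\rangle$.
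\end{proof}

\section{Chern--Simons invariants of Cheeger deformations}\label{sec:Cheeger}

In this section we prove Theorem~\ref{thm:CS}. The metrics $g_{a,b}$ are invariant under the torus $T^2$ generated by $\partial_1$ and $\partial_2$. This symmetry turns the integral in Lemma~\ref{lem:variation} into the integral of an explicit 1-form around a rectangle.

\subsection{Positive curvature}

\begin{lem}\label{lem:curvature}
The tensor $g_{a,b}$ is a smooth Riemannian metric of positive sectional curvature.
\end{lem}

\begin{proof}
Give $S^3\times\R$ the product metric. The Killing field $(X,-1)$ generates a free and proper action of $\R$, and each orbit meets $S^3\times\{0\}$ exactly once. So the quotient is $S^3$. For $Y\in TS^3$, the component of $(Y,0)$ orthogonal to the orbit has squared length
$$
|Y|^2-\frac{\langle X,Y\rangle^2}{1+|X|^2}.
$$
Hence $S^3\times\R\to(S^3,g_{a,b})$ is a Riemannian submersion.

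The horizontal vectors are those of the form $(Y,\langle X,Y\rangle)$. A horizontal 2-plane therefore projects injectively to $TS^3$, and so has positive curvature in the product metric. By O'Neill's formula~\cite{ONeill}, the curvature of a plane in the base is at least that of its horizontal lift.
\end{proof}

\subsection{Reduction to a rectangle}

Fix $a$ and $b$, and consider the smooth path
$$
\gamma_t=g_0-\frac{t\,X^\flat\otimes X^\flat}{1+t|X|^2},\qquad 0\le t\le1,
$$
from $g_0$ to $g_{a,b}$. On the complement of the two coordinate circles we use coordinates
$$
(z_1,z_2)=(c\,e^{i\theta_1},s\,e^{i\theta_2}),\qquad c=\cos r,\quad s=\sin r,\quad 0<r<\pi/2.
$$
The orientation of $S^3$ is given by $-dr\wedge d\theta_1\wedge d\theta_2$. Introduce the abbreviations
$$
U=1+ta^2,\qquad V=1+tb^2,\qquad N=1+t|X|^2=Uc^2+Vs^2,
$$
and the column vectors $v=(a,b)^T$ and $w=(ac^2,bs^2)^T$. Then $\gamma_t=dr^2+\sum G_{ij}\,d\theta_id\theta_j$, where
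\begin{equation}\label{eq:G}
G=\diag(c^2,s^2)-\frac tN\,ww^T,\qquad G^{-1}=\diag(c^{-2},s^{-2})+t\,vv^T,\qquad \det G=\frac{c^2s^2}N.
\end{equation}
The shape operator of the tori is $A=\frac12G^{-1}\partial_rG$. For a $2\times2$ matrix $B$, write $[B]=B_{12}-B_{21}$.

\begin{defn}
Let $\beta$ be the 1-form $[A^TG\,dA]$ on the rectangle $[0,1]\times(0,\pi/2)$ with coordinates $(t,r)$.
\end{defn}

\begin{lem}\label{lem:reduce}
Over this rectangle, the connection~\eqref{eq:cylinder} satisfies
$$
\lambda(\widetilde\nabla)=-\frac1{8\pi^2}\,d\beta\wedge d\theta_1\wedge d\theta_2.
$$
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:split} with $n=\partial_r$ and with $E$ spanned by $\partial_1,\partial_2$. The fields $\partial_i$ are parallel along each flat torus. So in this frame the induced connection is
$$
D=d+\tfrac12G^{-1}dG,
$$
where $dG=\partial_tG\,dt+\partial_rG\,dr$. This connection is pulled back from the rectangle, and hence $\lambda(D)=0$.

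The section $n$ is parallel in the $r$ and $t$ directions, so $\alpha=\sum_i(A\partial_i)\,d\theta_i$. Therefore
$$
\langle\alpha\wedge D\alpha\rangle=\sum_{i,j}d\theta_i\wedge\big(A^TG\,dA+\tfrac12A^T\,dG\,A\big)_{ij}\wedge d\theta_j.
$$
The matrix $A^T\,dG\,A$ is symmetric and does not contribute. What remains is $-\beta\wedge d\theta_1\wedge d\theta_2$.
\end{proof}

\begin{lem}\label{lem:beta}
We have
$$
\beta=\frac{ab\,(Uc^4-Vs^4)}{N^3}\,dt-\frac{4t\,ab\,cs}{N^2}\,dr.
$$
In particular, $\beta$ extends smoothly to the closed rectangle.
\end{lem}

\begin{proof}
By~\eqref{eq:G}, the matrix
$$
Q:=\partial_r(G^{-1})=\diag(Q_1,Q_2)=\diag\Big(\frac{2s}{c^3},-\frac{2c}{s^3}\Big)
$$
is diagonal and independent of $t$. We have $A=-\frac12QG$ and $dG=-G(Q\,dr+vv^Tdt)G$. Writing $Q'=\partial_rQ$, we obtain
$$
A^TG\,dA=\tfrac14\,G\Big(QGQ'\,dr-QGQGQ\,dr-QGQG\,vv^T\,dt\Big)G.
$$
The matrix $QGQGQ$ is symmetric, and $[GBG]=\det G\cdot[B]$ for every $B$. Thus
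\begin{equation}\label{eq:beta}
\beta=\frac{c^2s^2}{4N}\Big([QGQ']\,dr-[QGQG\,vv^T]\,dt\Big).
\end{equation}

For the first term, $G_{12}=-t\,ab\,c^2s^2/N$ and
$$
Q_1Q_2'-Q_2Q_1'=\frac{2s}{c^3}\cdot\frac{2s^2+6c^2}{s^4}+\frac{2c}{s^3}\cdot\frac{2c^2+6s^2}{c^4}=\frac{16}{c^3s^3}.
$$
So $[QGQ']=G_{12}(Q_1Q_2'-Q_2Q_1')=-16t\,ab/(Ncs)$.

For the second term, we apply the four matrices to $v$ in turn. Using
$$
N-tc^2(a^2-b^2)=V,\qquad N+ts^2(a^2-b^2)=U
$$
in the third step, we find
$$
Gv=\frac1N\begin{pmatrix}ac^2\\ bs^2\end{pmatrix},\qquad
QGv=\frac2N\begin{pmatrix}as/c\\ -bc/s\end{pmatrix},
$$
$$
GQGv=\frac{2cs}{N^2}\begin{pmatrix}aV\\ -bU\end{pmatrix},\qquad
QGQGv=\frac4{N^2}\begin{pmatrix}aVs^2/c^2\\ bUc^2/s^2\end{pmatrix}.
$$
Hence
$$
[QGQG\,vv^T]=\frac{4ab}{N^2}\Big(\frac{Vs^2}{c^2}-\frac{Uc^2}{s^2}\Big).
$$
Substituting both terms into~\eqref{eq:beta} gives the formula. Smoothness follows from $N\ge1$.
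\end{proof}

\subsection{The proof of Theorem~\ref{thm:CS}}

\begin{proof}[Proof of Theorem~\ref{thm:CS}]
Positive curvature is Lemma~\ref{lem:curvature}. The form $\lambda(\widetilde\nabla)$ is smooth on all of $[0,1]\times S^3$, and our coordinates cover the complement of a set of measure zero. We integrate Lemma~\ref{lem:reduce} over $T^2$, which contributes a factor $4\pi^2$. The sign in that lemma cancels the sign in the orientation of $S^3$. This gives
$$
\int_{[0,1]\times S^3}\lambda(\widetilde\nabla)=\frac12\int_0^{\pi/2}\!\!\int_0^1(\partial_t\beta_r-\partial_r\beta_t)\,dt\,dr,
$$
where $\beta=\beta_t\,dt+\beta_r\,dr$.

By Lemma~\ref{lem:beta}, $\beta_r$ vanishes at $t=0$. At $t=1$, the substitution $x=s^2$ gives
$$
\int_0^{\pi/2}\beta_r\,dr=-2ab\int_0^1\frac{dx}{(U(1-x)+Vx)^2}=-\frac{2ab}{(1+a^2)(1+b^2)}.
$$
On the other two sides we have $\beta_t=ab/U^2$ at $r=0$ and $\beta_t=-ab/V^2$ at $r=\pi/2$. So
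$$
\int_0^1\big(\beta_t|_{r=0}-\beta_t|_{r=\pi/2}\big)\,dt=\frac{ab}{1+a^2}+\frac{ab}{1+b^2}.
$$
Adding these contributions,
\begin{equation}\label{eq:integral}
\int_{[0,1]\times S^3}\lambda(\widetilde\nabla)=\frac{ab}2\cdot\frac{(1+b^2)+(1+a^2)-2}{(1+a^2)(1+b^2)}=\frac{ab\,(a^2+b^2)}{2(1+a^2)(1+b^2)}.
\end{equation}

The round metric has $H_{\cS_0,g_0}=0$ by Proposition~\ref{prop:Redden}(4). It also has $\eta(g_0)=0$, because it admits an orientation-reversing isometry. Now~\eqref{eq:main} follows from Lemma~\ref{lem:variation}. For $b=1$ the right side of~\eqref{eq:integral} is $a/4$, and so $\eta(g_{a,1})=a/6$.
\end{proof}

\section{Nonzero classes in topological modular forms}\label{sec:counter}

We now choose the parameter $a$ so that the canonical form vanishes.

\subsection{Spheres and lens spaces}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
By Theorem~\ref{thm:CS} and Lemma~\ref{lem:period},
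$$
\int_{S^3}H_{\cS_k,g_{a,1}}=\frac a4-k.
$$
This is zero for $a=4k$, and then the form itself is zero by Lemma~\ref{lem:period}. The metric has positive sectional curvature by Lemma~\ref{lem:curvature}, and $\sigma[S^3,\cS_k]=k\nu$ by Lemma~\ref{lem:bordism}. This class is nonzero unless $24$ divides $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:more}(1)]
A lens space $L$ is the quotient of $S^3$ by a freely acting cyclic subgroup of $T^2$, say of order $p$. The path $\gamma_t$ is $T^2$-invariant, so it descends to $L$, as does the connection $\widetilde\nabla$. Lemma~\ref{lem:variation} and~\eqref{eq:integral} give
$$
\int_LH_{\cS,g_{a,1}}=\int_LH_{\cS,g_0}\pm\frac a{4p},
$$
with the sign determined by the orientation of $L$. The right side vanishes for exactly one real number $a$. Lemmas~\ref{lem:period} and~\ref{lem:curvature} finish the proof.
\end{proof}

\subsection{Products}

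\begin{proof}[Proof of Theorem~\ref{thm:more}(2)]
Let $j=2$ or $3$, and let $(M,\cS,g)$ be the product of $j$ copies of $(S^3,\cS_1,g_{4,1})$. It is 2-connected, and it has nonnegative sectional curvature and positive Ricci curvature.

The form $\lambda(g)$ is a sum of 4-forms pulled back from the 3-dimensional factors, so it vanishes. By Proposition~\ref{prop:Redden}(2), the form $H=H_{\cS,g}$ is then closed as well as coclosed.

Consider a slice $S^3\subset M$ on which all coordinates but one are fixed. Choosing spin frames at the fixed coordinates embeds the spin frame bundle of $S^3$ in that of $M$. Under this embedding $\CS(g)$ pulls back to $\CS(g_{4,1})$, and the product string class pulls back to $\cS_1$. Proposition~\ref{prop:Redden}(2) and~\eqref{eq:period} now show that the integral of $H$ over the slice is $\int_{S^3}H_{\cS_1,g_{4,1}}=0$. The slices span $H_3(M;\R)$. So the harmonic form $H$ has no periods, and it vanishes.

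Since $\sigma$ is multiplicative, $\sigma[M,\cS]=\nu^j$. The square and the cube of a generator of $\pi_3\tmf$ are nonzero in $\pi_6\tmf$ and $\pi_9\tmf$; see~\cite{Bauer,BR}.
\end{proof}

\section{Einstein metrics in dimension three}\label{sec:Einstein}

In this section we prove Theorem~\ref{thm:Einstein}. An Einstein 3-manifold has constant curvature. Rescaling the metric does not change the Levi-Civita connection, so by~\eqref{eq:period} it does not affect the condition $H=0$. We may therefore assume that $M=S^3/\Gamma$ with the round metric, where the finite group $\Gamma\subset\mathrm{SO}(4)$ acts freely. The first step shows that $H=0$ is a strong restriction on $\Gamma$.

\subsection{Space forms with vanishing canonical form}

\begin{lem}\label{lem:spaceform}
Suppose that $H_{\cS,g_0}=0$ for some string structure on $M=S^3/\Gamma$. Then $\Gamma$ is cyclic of odd order, and $M$ has an orientation-reversing isometry.
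\end{lem}

\begin{proof}
The claim is clear for trivial $\Gamma$, so assume $\Gamma\ne1$. Let $\rho$ be the representation of $\Gamma$ on $\R^4$. The associated flat bundle over $M$ is $TM\oplus\R n$, where $n$ is the position vector. The spin structure on $M$ makes this a flat spin bundle, and so lifts $\rho$ to $\Spin(4)$.

We compare the flat connection with the Levi-Civita connection using Lemma~\ref{lem:split}. Here $\alpha$ is the identity of $TM$, and $D\alpha$ is the torsion of the Levi-Civita connection. So the transgression form vanishes, and the two connections have the same Cheeger--Simons character~\cite{CheegerSimons}.

The character of the flat connection is pulled back from a class
$$
\hat\lambda(\rho)\in H^3(B\Gamma;\R/\Z)=\mathrm{Hom}(H_3(B\Gamma;\Z),\R/\Z)
$$
whose Bockstein is $\lambda(\rho)\in H^4(B\Gamma;\Z)$ up to sign~\cite{CheegerSimons}. By Proposition~\ref{prop:Redden}(3), $\hat\lambda(\rho)$ vanishes on the image of $[M]$. That image generates $H_3(B\Gamma;\Z)$, because $B\Gamma$ is obtained from $M$ by attaching cells of dimension at least 4. Hence $\hat\lambda(\rho)=0$, and so $\lambda(\rho)=0$.

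The reduction of $\lambda$ modulo 2 is $w_4$. If $\Gamma$ had even order it would contain $-1$, the only linear involution acting freely on $S^3$. The restriction of $w_4(\rho)$ to $\{\pm1\}$ is the fourth power of the generator of $H^1(B\Z/2;\Z/2)$, which is nonzero. So $\Gamma$ has odd order $p$.

The nontrivial complex irreducible representations of a group of odd order have odd dimension and are not self-conjugate. Since $\rho$ has real dimension 4 and no fixed vectors, it is the real representation underlying a sum of two complex characters. Both are faithful because the action is free. So $\Gamma$ is cyclic, and in suitable orthonormal coordinates it is generated by $h=\diag(\zeta,\zeta^q)$ with $\zeta=e^{2\pi i/p}$.

Let $x\in H^2(B\Gamma;\Z)$ be the first Chern class of the first character. Then $x^2$ generates $H^4(B\Gamma;\Z)\cong\Z/p$, and
$$
(1+q^2)x^2=p_1(\rho)=2\lambda(\rho)=0.
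$$
Thus $q^2\equiv-1$ modulo $p$. The orientation-reversing isometry $(z_1,z_2)\mapsto(z_2,\bar z_1)$ conjugates $h$ to $\diag(\zeta^q,\zeta^{-1})=h^q$, so it descends to $M$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:Einstein}}

\begin{proof}[Proof of Theorem~\ref{thm:Einstein}]
By Lemma~\ref{lem:spaceform}, $M$ has a unique spin structure and an orientation-reversing isometry. So the spectrum of its Dirac operator is symmetric about zero, and the eta invariant of this operator vanishes. Its kernel vanishes by Lichnerowicz's theorem.

Let $W$ be a spin manifold with boundary $M$, with a metric $g_W$ as in~\eqref{eq:d}. By the previous paragraph the boundary terms in the Atiyah--Patodi--Singer index theorem~\cite{APS} are zero. So the Dirac operator of $W$ has index
$$
-\frac1{24}\int_Wp_1(g_W)=-\frac1{12}\int_W\lambda(g_W).
$$
In dimension four the half-spinor bundles are quaternionic, and both the operator and the spectral boundary condition respect this structure. The index is therefore even, and $\int_W\lambda(g_W)\in24\Z$. Since $H_{\cS,g}=0$, formula~\eqref{eq:d} gives $d(M,\cS)\equiv0$ modulo 24. By Lemma~\ref{lem:bordism}, $(M,\cS)$ is a string boundary.
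\end{proof}

\end{document}
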